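# Blind Network Revenue Management under Hidden Concavity: The Minimax Regret and the Role of Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pricing of $N$ products over $T$ periods under resource constraints when the demand function $D$ is unknown. We assume only that $D$ is Lipschitz and that revenue is concave in the demand rate $u=D(p)$. This is the setting of Besbes and Zeevi (2012), in which the optimal regret has remained open. We prove that it is $T^{N/(N+1)}$ up to logarithmic factors. We then show that substitution between products removes the dimension from the exponent. For a class of substitutes that contains all regular unit-demand populations and the multinomial logit model, we obtain regret $\tilde O(\mathrm{poly}(N)\sqrt T)$. This bound needs no differentiability, strong concavity or invertibility, and it is polylogarithmic in the Lipschitz constant. Both policies act only on prices and use the concave reformulation implicitly.

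## 1. Introduction

Pricing products that share scarce resources leads to the fluid program

$$
V=\max\{\theta\langle p,D(p)\rangle:\ \theta AD(p)\le\gamma,\ p\in P,\ \theta\in[0,1]\}. \tag{1}
$$

Here $P\subseteq[0,1]^N$ is a compact price set, $D$ is the mean demand, $A\ge0$ is the consumption matrix, and $T\gamma>0$ is the initial stock.

In *blind network revenue management* (NRM), $D$ is unknown. In each of $T$ periods the seller either closes or posts $p_t\in P$. In the latter case she observes a request $y_t\in\mathbb R^N_+$ with $\|y_t\|_1\le1$ and conditional mean $D(p_t)$. Serving it earns $\langle p_t,y_t\rangle$ and consumes $Ay_t$. Regret is $TV$ minus the expected revenue.

Problem (1) is nonconvex in $p$. Under the regularity condition of Gallego and van Ryzin (1997), it is concave in $u=D(p)$. For regular Lipschitz demand, Besbes and Zeevi (2012) obtained regret $\tilde O(T^{(N+2)/(N+3)})$, which is almost linear when $N$ is large. Chen and Gallego (2018) asked which property makes NRM easier than general nonparametric learning, and whether $\sqrt T$ is attainable. Later $\sqrt T$ bounds add smoothness, strong concavity and a well-conditioned Jacobian. To our knowledge, the rate under regularity alone has not been determined for any $N\ge2$.

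The obstacle is that the seller knows neither $D^{-1}$ nor the image $D(P)$. Chen, He, Hu and Ye (2022) met the same obstacle for a separable transformation $u=\mathbb E[\phi(x,\xi)]$. Their idea is to keep all iterates in the original space and to use the hidden convex problem in one of two ways. It can enter only the analysis, or it can host a virtual convex method that the real iterates mirror.

We carry the second use over to pricing, where the transformation couples the coordinates and may have no Jacobian. Our *Slab Sampling* (SS) resembles the first use, and *Mirrored Cutting* (MC) follows the second. Table 1 compares the guarantees.

**Table 1.** Regret for regular Lipschitz demand, up to logarithms.

| Result | Further conditions | Regret |
|---|---|---|
| Besbes and Zeevi (2012) | none | $T^{(N+2)/(N+3)}$ |
| Price grid with Badanidiyuru et al. (2018) | none | $T^{(N+1)/(N+2)}$ |
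| Miao and Wang (2021, 2024), Chang et al. (2025) | smooth, strongly concave, well conditioned | $N^{3.5}\sqrt T$, $N^{3.25}\sqrt T$, $N^{2.25}\sqrt T$ |
| SS (Theorem 3.1) | none | $T^{N/(N+1)}$ |
| Lower bound (Theorem 3.3) | none | $T^{N/(N+1)}$ |
| MC (Theorem 3.2) | substitutes; null prices or declinable requests | $\mathrm{poly}(N)\sqrt T$ |

### 1.1. Contributions

**Minimax regret under regularity.** We prove upper and lower bounds that match up to logarithms. Relative to Lipschitz bandits, hidden concavity saves exactly one dimension.

**Square-root regret for substitutes.** MC runs in polynomial time and has the optimal exponent of $T$. Its bound contains no curvature or conditioning parameter. For unit-demand customers it is $\tilde O(N^{9.5}\sqrt T)$. On smooth, strongly concave and well-conditioned instances, the earlier algorithms have better powers of $N$.

### 1.2. Literature Review

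Three lines of work are relevant.

#### 1.2.1. Pricing with Demand Learning.

For one product, Wang et al. (2014) obtain $\tilde O(\sqrt T)$ regret, and Broder and Rusmevichientong (2012) prove an $\Omega(\sqrt T)$ lower bound for linear demand. Singla and Wang (2023) obtain $\sqrt T$ regret for one item offered sequentially to independent regular buyers. For networks, Chen et al. (2019) reach $T^{1/2+\epsilon}$ for very smooth demand, and Chen and Shi (2023) reach $T^{4/5}$ with a gradient method. The closest work is that of Miao and Wang (2021), who run an ellipsoid method over demand rates and rely on a smooth, nonsingular Jacobian to convert between demands and prices.

#### 1.2.2. Hidden Convexity and Bandit Optimization.

Following Chen et al. (2022), hidden convexity has been studied in stochastic optimization (Fatkhullin et al. 2023) and online learning (Barakat et al. 2026). Roth et al. (2016) optimize over a follower's response and induce each response by an inner price search, assuming strongly concave utilities. Shallow cuts from function values go back to Nemirovski and Yudin (1983); see also Grötschel et al. (1988). Matching the sampling effort to a point's suboptimality is an idea of Agarwal et al. (2013). SS draws candidates at random, as in infinite-armed bandits (Berry et al. 1997). Our lower bound embeds the hidden-bump construction of Kleinberg (2004) in a regular demand system.

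#### 1.2.3. Price Adjustment for Substitutes.

Our inner search moves a group of prices selected by a gap in excess demand and tracks a sum of squares. This device comes from Duan and Mehlhorn (2015) and from Bei et al. (2019), who compute equilibria with a demand oracle. Lemma A.1 is a comparison principle for M-functions (Rheinboldt 1970). The new requirement here is that every noisy query must also earn nearly optimal revenue.

### Organization

Section 2 gives the reformulation and the policies, Section 3 the regret bounds, and Section 4 examples. All proofs are in the appendices.

### Preliminaries

Let $\mathbf 1_S$ be the indicator vector of $S\subseteq[N]$, let $\mathbf 1=\mathbf 1_{[N]}$, and write $D_S=\mathbf 1_S^\top D$ and $y(S)=\mathbf 1_S^\top y$. Put

$$
\Gamma=10\log(32NT),\qquad \omega=\max\Big\{1,\max_{j,i}\frac{A_{ji}}{\gamma_j}\Big\},\qquad c(u)=\max\Big\{1,\max_j\frac{(Au)_j}{\gamma_j}\Big\}.
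$$

The function $c$ is convex and $\omega$-Lipschitz in $\ell_1$, and $1\le c\le\omega$ on demand vectors. A *trial* is a run of consecutive periods at one price. The *closing rule* closes permanently once some resource $j$ has less than $\omega\gamma_j$ left, which guarantees feasibility.

## 2. Convex Reformulation and Algorithmic Design

Let $U=D(P)$ and $R(u)=\max\{\langle p,u\rangle:p\in P,\ D(p)=u\}$.

**Assumption 2.1 (regular Lipschitz demand).**

- (a) $\|D(p)-D(p')\|_1\le L\|p-p'\|_\infty$ for some $L\ge1$.
- (b) $U$ is convex and $R$ is concave.

We do not require $D$ to be injective. By Jensen's inequality, $TV$ bounds the expected revenue of every feasible policy that serves all requests, even one that knows $D$. Define

$$
W(p)=\frac{\langle p,D(p)\rangle}{c(D(p))},\qquad \ell(p)=Vc(D(p))-\langle p,D(p)\rangle .
$$

Then $V=\max_PW\le1$ and $0\le\ell\le\omega$. The function $W$ is $3\omega L$-Lipschitz in $\ell_\infty$.

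**Assumption 2.2 (substitutes).** $P=[\underline p,1]^N$, and the following hold.

- (a) $D_j$ is nondecreasing in $p_i$ for $j\ne i$, and $\mathbf 1^\top D$ is nonincreasing in every price.
- (b) At least one of two conditions holds.
  - (b1) Cutting all prices in a set $S$ by a common amount does not reduce $D_i$ for any $i\in S$.
  - (b2) For some $\lambda\in(0,1]$, cutting a single price $p_i$ raises total demand by at least $\lambda$ times the increase in $D_i$.

Set $K=N^3$ under (b1) and $K=N^2/\lambda$ under (b2).

For substitutes we first let the seller decline observed requests, which are then lost. Define

$$
r(v)=\max\{\langle p,v\rangle:p\in P,\ D(p)\ge v\},\qquad \mathcal V=\{v\ge0:\ Av\le\gamma,\ v\le u\text{ for some }u\in U\},
$$

and $V^+=\max_{\mathcal V}r$. The domain $\mathcal V$ is unknown, and $r$ can be arbitrarily steep. We remove both difficulties by passing to

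$$
F(z)=\max_{v\in\mathcal V}\min\Big\{2N\min_i(v_i-z_i),\ \ 2r(v)-2\cdot\mathbf 1^\top(v-z)\Big\},\qquad z\in\mathbb R^N. \tag{2}
$$

**Proposition 2.1.** *Under Assumptions 2.1 and 2.2(a), $F$ is concave and $2N$-Lipschitz in $\ell_\infty$. Its maximum is $V^+\ge V$, attained at some $z^*$ with $\|z^*\|_2\le3/2$.*

### 2.1. Design of the Policies

Both policies keep an interval $[b,a]$ that contains the optimal value. Each phase shrinks its length $\Delta=a-b$ by the factor $3/4$.

#### 2.1.1. Intuition of SS (Algorithm 1)

Consider the segment from the incumbent's demand to the optimal demand, and let $\zeta$ be its length. By concavity, a fixed fraction of it is nearly optimal. Since $D$ is Lipschitz, the corresponding prices occupy at least of order $1+\zeta/\Delta$ grid cubes of side about $\Delta$.

These prices have similar demands and revenues, so they lie in a slab of width about $\zeta+\Delta$ orthogonal to the incumbent's demand. The unknown $\zeta$ cancels in the ratio of good cubes to cubes in the slab. Hence about $\Delta^{-(N-1)}$ draws suffice, in place of $\Delta^{-N}$.

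**Algorithm 1 (SS).** Let $C_0=24\omega N(48\omega L)^N(1+\log(\omega L))$. Start from $[b,a]=[0,1]$ and any $\hat p\in P$. While $\Delta>(\Gamma^3/T)^{1/(N+1)}$:

1. Post $\hat p$ for $\lceil N^2\Gamma/\Delta^2\rceil$ periods. Let $\hat d$ be the mean request.
2. Cover $[0,1]^N$ by a grid of cubes of side $\eta=\Delta/(24\omega L)$. Draw $m=\lceil2C_0\Gamma^2/(a\Delta^{N-1})\rceil$ cubes meeting $P$ independently. A cube with lowest corner $q$ has weight $1/(\Delta+|\langle q-\hat p,\hat d\rangle|)$. Take any price of $P$ in each drawn cube as a candidate.
3. Let $s=b+\Delta/2$ and $n=\lceil(32\omega N)^2a\Gamma/\Delta^2\rceil$. Post each candidate $p$ for up to $n$ periods. Let $\bar y_k$ be the mean of its first $k$ requests and $X_k=k(\langle p,\bar y_k\rangle-s\,c(\bar y_k))$. Reject $p$ as soon as $X_k<-n\Delta/8$.
4. If some candidate is not rejected, make it $\hat p$ and raise $b$ by $\Delta/4$. Otherwise lower $a$ by $\Delta/4$.

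Then post $\hat p$ until the end. Apply the closing rule throughout.

**Lemma 2.1.** *Suppose $V\in(a-\Delta/4,a]$, $W(\hat p)\ge b$, $\|\hat d-D(\hat p)\|_1\le\Delta$ and $\Delta\ge1/T$. Then each candidate satisfies $W(p)\ge b+\Delta/2$ with probability at least $a\Delta^{N-1}/(C_0\Gamma)$.*

#### 2.1.2. Intuition of MC (Algorithms 2 and 3)

MC maximizes $F$ by a virtual ellipsoid method. The question "is $F(z)\ge s$?" asks whether a target demand $d$ can be met at prices with $\langle p,d\rangle\ge\rho$, for a suitable $\rho$. Algorithm 2 answers it by lowering prices from $\mathbf 1$.

The search never leaves the halfspace $\langle p,d\rangle\ge\rho$. Its revenue shortfall is therefore controlled by the *deficit* $e(p)=d-D(p)$, however flat the demand is. Large deficits are detected quickly, so they cost little.

Every trial with target $d$ uses a **booking limit**. In its $k$th period, the request for product $i$ is accepted if and only if the trial's sales of $i$, including this request, are at most $kd_i$. All targets satisfy $Ad\le\gamma$, so the stock is never exceeded.

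**Algorithm 2 (Test$(z,s,\epsilon)$).** Put $d^0=z+\frac{s}{2N}\mathbf 1$, $d=(d^0)_+$ and $\rho=s+\mathbf 1^\top(d-d^0)$. Return NO unless $Ad\le\gamma$, $d\le\mathbf 1$ and $\mathbf 1^\top d\ge\rho$.

Set $x=\mathbf 1$. For each $E\in\{1,\frac12,\frac14,\dots\}$ with $E>\epsilon/(2N)$, in decreasing order, run a *stage* with $\kappa=E/(56N)$ and $n=\lceil\Gamma/\kappa^2\rceil$. The stage repeats these steps:

1. Post $x$ for $n$ periods and set $\hat e=d-\bar y_n$. End the stage if $\max_i\hat e_i\le E/2-\kappa$.
2. Under (b1), find an interval $(\theta,\theta+13\kappa)\subseteq(E/4,E/2-\kappa)$ containing no $\hat e_i$, and let $S=\{i:\hat e_i\ge\theta+13\kappa\}$. Under (b2), let $S=\{i\}$ for an $i$ maximizing $\hat e_i$.
3. Post $x$ for $n$ fresh periods. Let $\hat D$ be the mean of $y(S)$.
4. To *probe* $t\ge0$, post $x-t\mathbf 1_S$ for up to $n$ periods and track $X_k=\sum_{\tau\le k}(y_\tau(S)-\hat D)$. Stop and call $t$ *long* as soon as $X_k>8\kappa n$. Otherwise call $t$ *short* if $X_n<3\kappa n$, and *good* if not.
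5. Probe the largest $\bar t$ with $x-\bar t\mathbf 1_S\in P$ and $\langle x-\bar t\mathbf 1_S,d\rangle\ge\rho$. If it is short, return NO. If it is long, bisect $[0,\bar t]$, with short probes replacing the lower end and long probes the upper end. On finding a good $t$, *move* to $x\leftarrow x-t\mathbf 1_S$.

After the last stage, return YES with the *witness* $(x,d)$.

**Lemma 2.2.** *Let Assumptions 2.1 and 2.2 hold, and let $\log(1/\epsilon)=O(\Gamma)$. On the event $\mathcal E$ of Appendix A.2:*

- *NO implies $F(z)\le s$.*
- *YES implies $F(z)\ge s-\epsilon$ and $\langle x,\min\{d,D(x)\}\rangle\ge s-\epsilon/2$.*
- *Relative to $V^+$ per period, the test loses at most $B\big((V^+-s)_+/\epsilon^2+1/\epsilon\big)$, where $B=O(KN^4\Gamma(\Gamma+\log L))$.*

Tests evaluate the convex function $h(z)=(a+\Delta-F(z))/\Delta\ge1$ with small relative error. To obtain a cut, we find a local maximizer of $\log h$ minus a quadratic near the center of the ellipsoid. At such a point, the subgradients of $h$ are nearly proportional to the displacement from the center.

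**Algorithm 3 (MC).** Let

$$
\mu=4N^2\Gamma,\quad\delta=\frac1{240\mu\Gamma\sqrt N},\quad\alpha=\frac{\mu\delta^2}2,\quad\nu=\frac1{2N},\quad J=\lceil32N^2\log(32NT)\rceil+1 .
$$

Start from $[b,a]=[0,1]$ and the witness $(\mathbf 1,0)$. While $\Delta>N^8\Gamma^7\sqrt{K/T}$, run the following phase.

1. *Evaluation of $\hat h(z)$.* Bisect the grid $1,1+\alpha,(1+\alpha)^2,\dots$, which ends at its first value that is at least $e^\Gamma$. At a grid point $\beta$, call Test$(z,\ a+\Delta-\beta\Delta,\ \alpha\beta\Delta)$. YES makes $\beta$ the upper end and NO makes it the lower end. When the ends are adjacent, let $\hat h(z)$ be the lower end. If $\hat h(z)\le3/2$, store the witness of the last YES, raise $b$ by $\Delta/4$ and end the phase.
2. *Cuts.* Start from the Euclidean ball of radius $2$ about the origin, and repeat $J$ times:
   - Choose coordinates $w$ in which the current ellipsoid is the unit ball.
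   - From $w=0$, move to a neighbor $w\pm\delta\mathbf 1_{\{i\}}$ whenever this raises $\log\hat h(w)-\mu\|w\|_2^2$ by at least $\mu\delta^2$. Evaluations are stored and reused.
   - When no such neighbor exists, let $\sigma=w/\|w\|_2$, or any unit vector if $w=0$. Replace the ellipsoid by $\{w':\|w'\|_2^2+\nu(\langle\sigma,w'\rangle+1)(\langle\sigma,w'\rangle-\nu)\le1\}$.
3. If the phase has not ended, lower $a$ by $\Delta/4$.

Then use the stored witness for one final trial covering the remaining periods.

## 3. Regret Bounds

We begin with regularity alone. The proof is in Appendix B.

**Theorem 3.1.** *Under Assumption 2.1, SS has regret at most $C\,T^{N/(N+1)}\,\Gamma^{3/(N+1)}$, where $C$ depends only on $N$, $L$ and $\omega$.*

For $N=1$ this is $\tilde O(\sqrt T)$, with no second-order condition. The running time of SS is exponential in $N$. The next theorem, proved in Appendix C, treats substitutes.

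**Theorem 3.2.** *Let Assumptions 2.1 and 2.2 hold, and put $\mathcal B=N^8\sqrt{KT}\log^7(2LNT)$.*

- *(i) If requests may be declined, MC earns at least $TV^+-O(\mathcal B)$ in expectation.*
- *(ii) Suppose $D_i(p)=0$ whenever $p_i=1$ (null prices). Then MC, with its booking limits replaced by the closing rule, declines no request and has regret $O(\omega\mathcal B)$.*

*The implied constants are universal.*

The bound is $\tilde O(N^{9.5}\sqrt T)$ under (b1) and $\tilde O(N^9\sqrt{T/\lambda})$ under (b2). In part (i) it does not depend on the network or the capacities. MC need not know $L$. The order $\sqrt T$ is necessary even for one product with linear demand (Broder and Rusmevichientong 2012).

Finally, Theorem 3.1 is tight, so Assumption 2.2 cannot simply be dropped from Theorem 3.2. The proof is in Appendix D.

**Theorem 3.3.** *For every $N\ge2$, every $T$ and every policy, some instance satisfying Assumption 2.1 with $P=[0,1]^N$, $L=2$ and $A=0$ forces regret at least $T^{N/(N+1)}/512$. In this instance $D$ is injective, has null prices, and each $D_i$ is strictly decreasing in $p_i$. The bound holds even if requests may be declined.*

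Together with the known lower bound for $N=1$, Theorems 3.1 and 3.3 determine the minimax regret for every $N$, up to logarithms.

## 4. Applications

**Unit-demand customers.** Let a customer with random valuations $\xi\in\mathbb R^N$ buy a product maximizing $\xi_i-p_i$ if that surplus is positive, with ties broken in a fixed order. Conditions (a) and (b1) of Assumption 2.2 hold for each realization of $\xi$. Theorem 3.2 therefore covers every joint law satisfying Assumption 2.1 on a price box, with arbitrary correlations. Null prices exist when $\xi\le\mathbf 1$.

**Vertical differentiation.** Following Mussa and Rosen (1978), let $\xi_i=q_i\vartheta$ with unknown qualities $0=q_0<q_1<\dots<q_N\le1$. The type $\vartheta\in[0,1]$ has an unknown distribution $H$ with a positive bounded density. For $P=[0,1]^N$, the set $U$ is the simplex and

$$
R(u)=\sum_i(q_i-q_{i-1})\,w_iH^{-1}(1-w_i),\qquad w_i=\sum_{j\ge i}u_j .
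$$

This function is concave when $H$ is regular in the sense of Myerson (1981). Demand has kinks, its Jacobian is singular wherever a product is priced out, and $R$ need not be strongly concave. The earlier $\sqrt T$ bounds in Table 1 thus do not apply, while Theorem 3.2(ii) does. The quality gaps and the density bound enter only through $\log L$.

**Multinomial logit.** Let $D_i(p)=D_0(p)e^{a_i-b_ip_i}$, where $D_0$ is the no-purchase probability and the sensitivities $b_i>0$ are unknown. On a price box, $U$ is a polytope and $R$ is concave (Li and Huh 2011). A cut in $p_i$ draws the fraction $D_0/(1-D_i)$ of its marginal sales from the outside option. Hence (b2) holds with $\lambda=\min_PD_0$, and Theorem 3.2(i) applies.

## 5. Conclusion and Future Directions

Concavity in the demand rate yields minimax regret $\tilde\Theta(T^{N/(N+1)})$ in blind NRM. With substitutes as in Assumption 2.2, the rate becomes $\tilde\Theta(\sqrt T)$.

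We leave three questions open.

1. The best power of $N$ in Theorem 3.2 is unknown, and we have not optimized ours.
2. We do not know whether condition (b) of Assumption 2.2 can be removed.
3. The rate for utility-maximizing customers who view products as complements remains to be determined.

# Appendices

Appendix A proves the results of Section 2. Appendices B, C and D prove Theorems 3.1, 3.2 and 3.3.

## A. Technical Details

### A.1. Proof of Proposition 2.1

We first show that, on the domain of $r$,

$$
r(v)=\max\{R(u)-\mathbf 1^\top(u-v):u\in U,\ u\ge v\}. \tag{3}
$$

If $p$ attains $R(u)$ and $u\ge v$, then $\langle p,v\rangle\ge R(u)-\mathbf 1^\top(u-v)$ because $p\le\mathbf 1$. This proves "$\ge$".

Conversely, let $p$ attain $r(v)$. Let $p'$ maximize $\mathbf 1^\top p'$ over the compact set $\{p'\in P:p'\ge p,\ D(p')\ge v\}$. If $p_i'<1$ and $D_i(p')>v_i$, a small increase in $p'_i$ stays in this set, by continuity and Assumption 2.2(a). So for each $i$, either $p_i'=1$ or $D_i(p')=v_i$. With $u=D(p')$,

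$$
r(v)\le\langle p',v\rangle=\langle p',u\rangle-\mathbf 1^\top(u-v)\le R(u)-\mathbf 1^\top(u-v).
$$

By (3), $r$ is concave. The minimum in (2) is therefore jointly concave in $(v,z)$, so $F$ is concave. Both terms of the minimum are $2N$-Lipschitz in $z$, and hence so is $F$.

The average of the two terms is at most $r(v)$, so $F\le V^+$. If $v^*$ attains $V^+$, both terms equal $V^+$ at $v=v^*$ and $z^*=v^*-\frac{V^+}{2N}\mathbf 1$. This point has norm at most $3/2$. Finally, $r(\theta D(p))\ge\theta\langle p,D(p)\rangle$ gives $V^+\ge V$. ∎

### A.2. The Good Event

Consider a trial at price $p$ with planned length $n$. Let $\mathcal E$ be the event that, in every trial and for all $k\le n$,

$$
\Big|\sum_{\tau\le k}(y_\tau(S)-D_S(p))\Big|\le\sqrt{n\Gamma},\qquad\Big|\sum_{\tau\le k}\langle p,y_\tau-D(p)\rangle\Big|\le2\sqrt{n\langle p,D(p)\rangle\Gamma}+2\Gamma .
$$

Here $S$ ranges over the singletons and the set chosen before the trial, if there is one. By the maximal inequalities of Azuma–Hoeffding and Freedman (1975), each bound fails with conditional probability at most $2e^{-2\Gamma}$. There are at most $T$ trials, so $\Pr(\mathcal E^c)\le1/(2T)$. In Algorithm 2, $\sqrt{n\Gamma}\le\kappa n$ and $\kappa n\ge1$.

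### A.3. Proof of Lemma 2.1

The function $\psi(u)=Vc(u)-R(u)$ is convex and nonnegative on $U$, and it vanishes at some $u^*$. Put $\hat u=D(\hat p)$ and $\zeta=\|\hat u-u^*\|_1$. Then $\psi(\hat u)\le\ell(\hat p)\le\omega\Delta$.

*Many cubes are good.* For $0\le t\le1/(8\omega)$, let $u_t=(1-t)u^*+t\hat u$, and let $p^t$ attain $R(u_t)$. Convexity gives $V-W(p^t)\le\psi(u_t)\le\Delta/8$. Every price $p\in P$ in the cube of $p^t$ thus satisfies

$$
W(p)\ge V-\Delta/8-3\omega L\eta=V-\Delta/4>b+\Delta/2 .
$$

Call such a cube good. Demands within one cube differ by at most $L\eta$. Points $u_t$ spaced $2L\eta$ apart therefore give distinct good cubes. Their number is $1+\lfloor3\zeta/(2\Delta)\rfloor\ge(\zeta+\Delta)/(2\Delta)$.

*Good cubes have large weight.* We have $\langle p^t,u_t\rangle=Vc(u_t)-\psi(u_t)$ and $\langle\hat p,\hat u\rangle=Vc(\hat u)-\ell(\hat p)$. These differ by at most $\omega(\zeta+\Delta)$, so

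$$
|\langle p^t-\hat p,\hat u\rangle|\le\omega(\zeta+\Delta)+\zeta .
$$

Replacing $\hat u$ by $\hat d$, and $p^t$ by the corner $q$ of its cube, adds at most $2\Delta$. Hence $\Delta+|\langle q-\hat p,\hat d\rangle|\le4\omega(\zeta+\Delta)$. The good cubes have total weight at least $1/(8\omega\Delta)$.

*The total weight is small.* There are $k\le2/\eta$ cubes per axis. Take a line of cubes parallel to the axis on which $\hat d$ is largest. Along it, $\langle q-\hat p,\hat d\rangle$ is an arithmetic progression with step $\eta\|\hat d\|_\infty\le\Delta$. The weight of the line is thus at most

$$
\min\Big\{\frac k\Delta,\ 2\sum_{j=0}^{k-1}\frac1{\Delta+j\eta\|\hat d\|_\infty}\Big\}\le\frac{2(2+\log k)}{\eta\max\{\Delta,\|\hat d\|_\infty\}} .
$$

Moreover, $a=b+\Delta\le\|\hat u\|_1+\Delta\le3N\max\{\Delta,\|\hat d\|_\infty\}$. The total weight is therefore at most $(2/\eta)^{N-1}\cdot6N(2+\log k)/(\eta a)$. Divide the good weight by this quantity and use $2+\log k\le\Gamma(1+\log(\omega L))$. ∎

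### A.4. Proof of Lemma 2.2

**Lemma A.1.** *Suppose $D(p)\ge d$, and that $e_i(x)>0$ whenever $x_i<1$. Then $p\le x$.*

*Proof.* Suppose $S=\{i:p_i>x_i\}$ is nonempty. Passing from $p$ to $\min\{p,x\}$ cuts only prices in $S$. Total demand does not fall and no demand outside $S$ rises, so $D_S$ does not fall. Passing on to $x$ raises only prices outside $S$, so again $D_S$ does not fall. Hence $D_S(x)\ge\mathbf 1_S^\top d$. But $x_i<1$ on $S$, so every deficit in $S$ is positive, a contradiction. ∎

We now prove Lemma 2.2 on $\mathcal E$.

**Step 1: probes.** Let $g(t)=D_S(x-t\mathbf 1_S)-D_S(x)$. By Assumption 2.2, every product in $S$ gains demand, and the gains sum to $g(t)$. Every product outside $S$ loses demand, and the losses sum to at most $g(t)$.

On $\mathcal E$ we have $|X_k-kg(t)|\le2\kappa n$. Therefore

$$
\text{long}\Rightarrow g(t)>6\kappa,\qquad\text{short}\Rightarrow g(t)<5\kappa,\qquad\text{good}\Rightarrow\kappa\le g(t)\le10\kappa .
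$$

The two ends of a bisection interval have values of $g$ more than $\kappa$ apart, so its length exceeds $\kappa/L$. The bisection thus ends after $O(\log(L/\kappa))$ probes. Throughout a probe $X_k\le8\kappa n+1$, so

$$
kg(t)\le11\kappa n. \tag{4}
$$

**Step 2: number of moves.** On $\mathcal E$, $\|\hat e-e(x)\|_\infty\le\kappa$. A stage thus ends with $\max_ie_i\le E/2$, and every stage begins with $\max_ie_i\le E$.

Under (b1), the interval $(E/4,E/2-\kappa)$ has length at least $13N\kappa$ and contains at most $N-1$ estimates. So the required gap exists.

Under either rule, $e_i(x)\ge12\kappa$ for $i\in S$. These deficits stay positive after a good or short probe, and the other deficits only rise. Two invariants follow, both at the current point and at any short probe:

$$
x_i<1\ \Rightarrow\ e_i(x)>0,\qquad\qquad\|e(x)_+\|_1\le NE. \tag{5}
$$

Under (b2), each move lowers $\|e_+\|_1$ by at least $\lambda\kappa$. A stage therefore has at most $56N^2/\lambda$ moves.

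Under (b1), let $\Psi=\|e_+\|_2^2$, which starts the stage at most $NE^2$. Before a move, $e_i\ge\theta+12\kappa$ on $S$ and $e_j\le\theta+\kappa$ off $S$. A move with total gain $g\in[\kappa,10\kappa]$ changes $\Psi$ by at most

$$
-g(2\theta+24\kappa-g)+g(2\theta+2\kappa+g)=-g(22\kappa-2g)\le-20\kappa^2 .
$$

A stage therefore has at most $157N^3$ moves. In both cases it has $O(K(\Gamma+\log L))$ trials.

**Step 3: the answer NO.** Suppose $F(z)>s$. Let $v$ attain the maximum in (2), and let $p$ attain $r(v)$. Then $v\ge d^0$ and $v\ge0$, so $d\le v\le D(p)$ and $Ad\le\gamma$. Also

$$
\langle p,d\rangle\ge r(v)-\mathbf 1^\top(v-d)>\frac s2+\mathbf 1^\top(d-z)=\rho .
$$

The initial checks therefore pass.

Suppose $\bar t$ is short, and put $x'=x-\bar t\mathbf 1_S$. By (5) and Lemma A.1, $p\le x'$. Hence $\langle x',d\rangle>\rho$, and maximality of $\bar t$ forces $x'_i=\underline p$ for some $i\in S$. Then $p_i=x'_i$ and $p\le x'$, so $D_i(p)\le D_i(x')<d_i$. This contradicts $D(p)\ge d$. So NO implies $F(z)\le s$.

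**Step 4: the answer YES.** At termination, $\langle x,d\rangle\ge\rho\ge s$ and $\max_ie_i(x)\le\epsilon/(2N)$. Put $v=\min\{d,D(x)\}\in\mathcal V$. Then $2N\min_i(v_i-z_i)\ge s-\epsilon$ and

$$
r(v)\ge\langle x,v\rangle\ge\rho-\mathbf 1^\top(d-v)\ge s-\epsilon/2 .
$$

The third expression gives $r(v)-\mathbf 1^\top(v-z)\ge\rho-\mathbf 1^\top(d-z)=s/2$. Hence $F(z)\ge s-\epsilon$.

**Step 5: revenue.** Consider a trial at price $x'$ that lasts $k\le n$ periods. Let $j$ be its last period in which product $i$ is declined, with $j=0$ if there is none. Sales of $i$ through period $j$ exceed $jd_i-1$, and all later requests are accepted. Total sales of $i$ are thus at least

$$
jd_i-1+(k-j)D_i(x')-2\sqrt{n\Gamma}\ \ge\ k\min\{d_i,D_i(x')\}-2\sqrt{n\Gamma}-1. \tag{6}
$$

By Step 1, (4) and (5), $k\|e(x')_+\|_1\le nNE+11\kappa n$. Since $\langle x',d\rangle\ge s$, the trial earns at least

$$
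ks-nNE-11\kappa n-3N\kappa n\ \ge\ ks-2nNE .
$$

It therefore loses at most $n\big((V^+-s)_++2NE\big)$, where $n=O(N^2\Gamma/E^2)$. Multiply by the number of trials per stage and sum over the dyadic values $E>\epsilon/(2N)$. This gives the stated bound. ∎

## B. Proof of Theorem 3.1: Regret of SS

**Step 1: inventory.** Couple SS with a run that ignores the closing rule, and let $\tau$ be the number of open periods. The expected revenue is $\mathbb E\sum_{t\le\tau}\big(Vc(D(p_t))-\ell(p_t)\big)$.

If $\tau=T$, then $\sum_{t\le\tau}c(D(p_t))\ge T$. Otherwise some resource $j$ has $\sum_{t\le\tau}(Ay_t)_j/\gamma_j>T-\omega$. In both cases,

$$
\sum_{t\le\tau}c(D(p_t))\ge T-\omega-\omega\Big\|\sum_{t\le\tau}(y_t-D(p_t))\Big\|_1 .
$$

The last norm has expectation at most $\sqrt{NT}$, by orthogonality of martingale increments. Since $\ell\ge0$ and $V\le1$, the regret is at most

$$
\mathbb E\sum_{t\le T}\ell(p_t)+\omega(1+\sqrt{NT}),
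$$

where the sum refers to the unrestricted run.

**Step 2: one candidate.** Work on $\mathcal E$ and suppose $V\le a$. Let

$$
\chi=\langle p,D(p)\rangle-s\,c(D(p))=c(D(p))\,(W(p)-s).
$$

We have $\langle p,D(p)\rangle\le\omega a$ and $s\le a\le1$. Using also $\Delta\le a$ and the choice of $n$,

$$
|X_k-k\chi|\le2\sqrt{n\omega a\Gamma}+2\Gamma+a\omega N\sqrt{n\Gamma}\le3\omega N\sqrt{an\Gamma}+2\Gamma\le n\Delta/8 .
$$

So a candidate with $W(p)\ge s$ is never rejected, and a candidate that is not rejected has $W(p)\ge s-\Delta/4$.

If the trial lasts $k$ periods, then $-(k-1)\chi\le n\Delta/4$. Since $\ell(p)\le-\chi+\omega\Delta/2$,

$$
k\ell(p)\le n\Delta/4+n\omega\Delta/2+\omega=O(a\Gamma/\Delta).
$$

Here and in Step 3, constants may depend on $N$, $L$ and $\omega$.

**Step 3: phases.** We claim that $V\in[b,a]$ and $W(\hat p)\ge b$ throughout. On $\mathcal E$, $\|\hat d-D(\hat p)\|_1\le\Delta$. By Step 2, raising $b$ is always justified.

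If $V>a-\Delta/4$, Lemma 2.1 shows that some candidate has $W(p)\ge s$, except with probability $e^{-2\Gamma}$. That candidate is not rejected, so $a$ is not lowered. The claim thus holds in all phases with probability at least $1-1/T$.

On this event, a phase incurs total loss

$$
O(\Gamma/\Delta)+m\cdot O(a\Gamma/\Delta)=O(\Gamma^3\Delta^{-N}).
$$

With $\Delta_0=(\Gamma^3/T)^{1/(N+1)}$, all phases together cost $O(\Gamma^3\Delta_0^{-N})$. The remaining periods cost at most $\omega\Delta_0T$, and the exceptional event contributes at most $\omega$. Combining this with Step 1 proves the theorem. ∎

## C. Proof of Theorem 3.2: Regret of MC

Work on $\mathcal E$, whose complement contributes at most $1$. We show by induction over phases that $V^+\in[b,a]$ and that the stored witness satisfies $\langle x,\min\{d,D(x)\}\rangle\ge b$. In each phase $\Delta\ge1/T$ and $h(z^*)\in[1,2]$.

**Step 1: the ellipsoids.** Take $\sigma$ as the first axis. The new ellipsoid contains every point $w'$ of the unit ball with $w_1'\le\nu$. Completing the square writes it as

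$$
(1+\nu)(w_1'+w_0)^2+\sum_{i\ge2}w_i'^2\le\varrho^2,\qquad 0\le w_0\le\nu/2,\qquad\varrho^2\le1+5\nu^2/4 .
$$

The squared volume ratio is

$$
\frac{\varrho^{2N}}{1+\nu}\le\exp\Big(\frac{5\nu}8-\nu+\frac{\nu^2}2\Big)\le e^{-\nu/8}.
$$

Put $X=32NT$. After $J$ cuts, the volume is less than $X^{-N}$ times the initial volume.

Each cut multiplies the longest semi-axis by at most $\varrho\le e^{5/(32N^2)}$, so that semi-axis stays below $3X^5$. Each center moves by less than this length. All ellipsoids therefore lie in the ball of radius $3(J+1)X^5\le X^8$. On this ball, Proposition 2.1 gives $h\le X^{10}=e^\Gamma$.

**Step 2: evaluations.** By Lemma 2.2, NO at $\beta$ implies $h(z)\ge\beta$, and YES implies $h(z)\le(1+\alpha)\beta$. For $z$ in the current ellipsoid, the bisection thus returns

$$
\hat h(z)\le h(z)\le(1+\alpha)^2\hat h(z). \tag{7}
$$

It uses $O(\log(\Gamma/\alpha))=O(\Gamma)$ tests. Each has $V^+-s\le\beta\Delta$ and $\epsilon=\alpha\beta\Delta$ with $\beta\ge1$. Each therefore loses at most $2B/(\alpha^2\Delta)$.

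If $\hat h(z)\le3/2$, the final upper end is at most $\frac32(1+\alpha)$, so it was set by a YES. The corresponding witness satisfies

$$
V^+\ge\langle x,\min\{d,D(x)\}\rangle\ge a+\Delta-\tfrac32(1+\alpha)^2\Delta\ge b+\Delta/4 .
$$

This justifies raising $b$.

**Step 3: the local search.** The objective $\log\hat h(w)-\mu\|w\|_2^2$ starts nonnegative, and $\log\hat h\le\Gamma$. Hence there are at most $\Gamma/(\mu\delta^2)$ moves, and

$$
\mu\|w\|_2^2\le\Gamma,\qquad\text{that is,}\qquad\|w\|_2\le\nu .
$$

In particular, all evaluations lie in the current ellipsoid.

At the final point $w$, let $G$ be a subgradient of $h$ in the local coordinates, divided by $h(w)$. Fix $i$ and a sign. Convexity, the stopping rule and (7) give

$$
1\pm\delta G_i\le\frac{h(w\pm\delta\mathbf 1_{\{i\}})}{h(w)}\le\exp\big(\pm2\mu\delta w_i+3\mu\delta^2\big).
$$

The exponent lies in $[-1,1]$, where $e^t\le1+t+t^2$. Using both signs and $18\mu\delta^2\le1$, we get

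$$
|G_i-2\mu w_i|\le4\mu\delta+8\mu^2\delta w_i^2 .
$$

Therefore

$$
\|G-2\mu w\|_2\le4\mu\delta\sqrt N+8\mu\delta\Gamma\le\tfrac1{20}. \tag{8}
$$

**Step 4: validity of the cuts.** Suppose that $h(z^*)\le5/4$ and that no evaluation returns $\hat h\le3/2$. Let $\mathcal K$ be the ball of radius $2/X$ about $z^*$. It lies in the initial ball, and $h\le11/8$ on it by Proposition 2.1.

Assume that the current ellipsoid contains $\mathcal K$, and take $w'\in\mathcal K$. Since $h(w)>3/2$,

$$
\langle G,w'-w\rangle\le\frac{h(w')}{h(w)}-1<-\frac1{12}.
$$

By (8) and $\|w'-w\|_2\le3/2$,

$$
2\mu\langle w,w'-w\rangle<-\frac1{12}+\frac3{40}<0 .
$$

Thus $w\ne0$ and $\langle\sigma,w'\rangle<\|w\|_2\le\nu$. The next ellipsoid therefore contains $\mathcal K$.

But $\mathcal K$ has $X^{-N}$ times the initial volume, which contradicts Step 1 after $J$ cuts. Hence a phase that completes all its cuts has $h(z^*)>5/4$, that is, $V^+<a-\Delta/4$. This justifies lowering $a$ and completes the induction.

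**Step 5: part (i).** We have $J=O(N^2\Gamma)$ and $1/\alpha=O(N^3\Gamma^3)$. A phase makes $O(JN\Gamma/\alpha)=O(N^6\Gamma^5)$ evaluations. By Step 2, it loses

$$
O\Big(N^6\Gamma^5\cdot\Gamma\cdot\frac B{\alpha^2\Delta}\Big)=O\Big(\frac{KN^{16}\Gamma^{13}(\Gamma+\log L)}\Delta\Big).
$$

Summing over the phases, for which $\Delta>\Delta_0=N^8\Gamma^7\sqrt{K/T}$, gives $O(\mathcal B)$. By (6), the final trial loses at most $T\Delta_0+3N\sqrt{T\Gamma}=O(\mathcal B)$. These bounds also cover a run that the horizon cuts short.

**Step 6: part (ii).** With null prices, (5) gives $D(x)\le d$ at every current point and every witness. Booking limits do not affect the observed requests, so we may couple the two versions of MC until closing.

Consider the first $k$ periods of a trial in Algorithm 2. By (4), the requests exceed $kd$ by at most $11\kappa n+N\kappa n\le nE$ in total over all products. In the final trial the excess is at most $N\sqrt{T\Gamma}$. These terms are dominated by those summed in Step 5, so the overall excess is $Y=O(\mathcal B)$.

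Serving all requests for $t$ periods thus consumes at most $\gamma_j(t+\omega Y)$ of resource $j$. The closing rule cannot act before period $T-\omega(Y+1)$. Until then, the policy earns at least as much as the version with booking limits, which earns at most $1$ per period afterward. The regret is therefore $O(\omega\mathcal B)$. ∎

## D. Proof of Theorem 3.3: Lower Bound

**Step 1: the instances.** Put $\epsilon=T^{-1/(N+1)}/8$ and $\eta=\epsilon/(32NT)$. Let $\Theta=\{2\epsilon,4\epsilon,\dots\}\cap[0,1-\epsilon]$, which has at least $1/(4\epsilon)$ elements. For $\theta\in\Theta$, define $\pi_\theta(0)=1$ and

$$
\pi_\theta(w)=\min\Big\{1-\epsilon w,\ \ \theta-\epsilon w+\frac\eta w,\ \ \frac{1-w}{\eta w}\Big\},\qquad0<w\le1 .
$$

This function is continuous, has slope at most $-\epsilon$, and vanishes at $w=1$. It is thus a decreasing bijection of $[0,1]$ with a $(1/\epsilon)$-Lipschitz inverse. Also, $w\pi_\theta(w)$ is a minimum of concave functions, so it is concave.

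If $\pi_\theta(w)\ge\theta+\epsilon$, the second term forces $w\le\eta/\epsilon$. If $\pi_\theta(w)<\theta-\epsilon$, the third term is the active one, so $1-w\le\eta$. Hence

$$
\pi_\theta(w)\notin[\theta-\epsilon,\theta+\epsilon)\quad\Rightarrow\quad\min\{w,1-w\}\le\eta/\epsilon. \tag{9}
$$

For $\boldsymbol\theta=(\theta_2,\dots,\theta_N)\in\Theta^{N-1}$, set $w_j=\pi_{\theta_j}^{-1}(p_j)$ and

$$
f(w)=\tfrac14+\epsilon\min_{j\ge2}\min\{w_j,1-w_j\},\qquad D_1(p)=(1-p_1)f(w),\qquad D_j(p)=\eta w_j\quad(j\ge2).
$$

The request is one unit of product $i$ with probability $D_i(p)$, and is zero otherwise.

**Step 2: regularity.** The map $D$ is injective, has null prices, and each $D_i$ is strictly decreasing in $p_i$. Its Lipschitz constant is at most $\frac5{16}+1+N\eta/\epsilon\le2$. Writing $w_j=u_j/\eta$, we have

$$
U=\{u:\ w\in[0,1]^{N-1},\ 0\le u_1\le f(w)\},\qquad R(u)=u_1-\frac{u_1^2}{f(w)}+\eta\sum_{j\ge2}w_j\pi_{\theta_j}(w_j).
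$$

Since $f$ is concave, $U$ is convex. The map $(u_1,f)\mapsto u_1^2/f$ is jointly convex and nonincreasing in $f$, so $R$ is concave.

**Step 3: the gap.** Taking $p_1=1/2$ and all $w_j=1/2$ shows that $V\ge1/16+\epsilon/8$. Define the disjoint cells

$$
Q_{\boldsymbol\theta}=[0,1]\times\prod_{j\ge2}[\theta_j-\epsilon,\theta_j+\epsilon).
$$

Outside $Q_{\boldsymbol\theta}$, (9) gives $f\le1/4+\eta$. The revenue rate there is at most $1/16+N\eta\le1/16+\epsilon/16$, and declining or closing cannot raise it. Each period not spent in $Q_{\boldsymbol\theta}$ thus costs at least $\epsilon/16$.

**Step 4: information.** Let $\mathbb P_0$ be the law of the history under the demand $((1-p_1)/4,0,\dots,0)$. Let $\mathbb P'_{\boldsymbol\theta}$ be the law when this demand is changed to $((1-p_1)f(w),0,\dots,0)$ inside $Q_{\boldsymbol\theta}$ only. A period-by-period coupling shows that the true law $\mathbb P_{\boldsymbol\theta}$ is within total variation $TN\eta\le1/256$ of $\mathbb P'_{\boldsymbol\theta}$.

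Let $n_{\boldsymbol\theta}$ count the periods spent in $Q_{\boldsymbol\theta}$. There are at least $(4\epsilon)^{-(N-1)}\ge2T^{(N-1)/(N+1)}$ cells. Some $\boldsymbol\theta$ therefore has

$$
\mathbb E_0[n_{\boldsymbol\theta}]\le T^{2/(N+1)}/2\le T/2 .
$$

In each such period, the Kullback–Leibler divergence between the two Bernoulli laws is at most

$$
\frac{(1-p_1)^2\epsilon^2/4}{(1-p_1)/8}\le2\epsilon^2 .
$$

By the chain rule, $\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P'_{\boldsymbol\theta})\le\epsilon^2T^{2/(N+1)}=1/64$. Pinsker's inequality bounds the corresponding total variation by $0.09$. Hence

$$
\mathbb E_{\boldsymbol\theta}[n_{\boldsymbol\theta}]\le T\big(\tfrac12+0.09+\tfrac1{256}\big)\le\tfrac34T .
$$

The regret is at least $\frac\epsilon{16}\cdot\frac T4=T^{N/(N+1)}/512$. ∎
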